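\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\EE{{\mathbb E}}
\def\B{{\mathcal B}}\def\F{{\mathcal F}}
\def\vep{\varepsilon}\def\half{\tfrac12}
\def\refp#1{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf Optimal cousins of Barnes-Wall lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The first cousins of the Barnes-Wall lattice of rank $2^d$, due to Griess, are overlattices of the eigenlattices of an involution of defect $k$. They have rank $n=2^{d-1}\pm2^{d-k-1}$ and are unimodular for odd $d$. We find their minimal vectors for all parameters and their isometry groups for $k\ge4$. For odd $d$ we then determine the largest minimum norm of any unimodular overlattice of the eigenlattice. It is that of the first cousin if $d=2k+1$, and it is twice as large if $d\ge2k+3$, with finitely many exceptions. For large $d$, the same problem for twists of the eigenlattice is solved up to minimum norm $n/18$.
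\end{abstract}

\tableofcontents

\section{Introduction}

Our lattices are positive definite, the norm of a vector $x$ is $(x,x)$, and unimodular lattices are understood to be integral.

Let $L$ be the Barnes-Wall lattice of rank $2^d$. Its minimum norm is $2^\delta$, where $\delta=\lfloor d/2\rfloor$. An involution $t$ of positive trace and defect $k$ has eigenlattices $M=L^\pm(t)$ of ranks $n=2^{d-1}\pm2^{d-k-1}$. Griess \cite{mc} used a fourvolution $f$ to enlarge $M$ to the {\it first cousin} $\Lambda=MC_1(d,k,\pm)$. His main result is that, for odd $d$, the lattice $\Lambda$ is unimodular of minimum norm $2^{\delta-1}$. For the plus sign, his proof of the minimum assumes $d-2k\ge3$. He gave a necessary condition for a vector to be minimal, and treated indecomposability for the plus sign when $k\ge2$ and $d-2k\ge5$. He also sketched a different enlargement of $M$, for $d=5$, which gives the Leech lattice and has minimum norm $2^\delta$.

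We first complete the analysis of $\Lambda$. For all $d>2k$ and both signs, we show that the minimum norm is $2^{\delta-1}$, and we list and count the minimal vectors \refp{minvec}, \refp{kiss}. For $k\ge2$, the lattice $\Lambda$ is extreme and indecomposable \refp{extreme}. For $k\ge4$, its isometries are exactly those induced by the centralizer of $t$ \refp{group}.

Our main result \refp{main} says how large the minimum norm of a cousin can be. Let $d$ be odd and $j\ge0$. Every unimodular lattice of rank $n$ which contains $M(f-1)^j$ has minimum norm at most
$$\mu_j:=\begin{cases}2^{\delta+j}&\text{if } d\ge 2k+3,\\ 2^{\delta+j-1}&\text{if } d=2k+1.\end{cases}$$
{\it This bound is attained by an even unimodular lattice whenever $k\ge2$, $d\ge11$ and $\mu_j\le2^{d-6}$. For large $d$ and all $k\ge1$, it is attained whenever $\mu_j\le n/18$.} At $j=0$, this says that the minimum norm in Griess's theorem can be doubled, as in the Leech example, except on the boundary $d=2k+1$ and in finitely many other cases. On the boundary, it can never be increased. For instance, $d=11$ gives cousins of minimum norm 32 in ranks 768, 896, 960, 1088, 1152 and 1280, where the first cousins have minimum norm 16.

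The optimal cousins are found by averaging, and we have no formula for them. The method goes back to the counting of self-dual codes in \cite{mst}. Griess varied the glue in related constructions in \cite{bwy,r72}. The Conway-Thompson theorem \cite[Ch.~II, 9.5]{mh} already gives unimodular lattices with minimum norm about $n/2\pi e$, so we claim no packing record. That theorem gives no control of sublattices. Our lattices contain a prescribed twist of $M$, and for $d\ge\max(13,2k+3)$ they have exactly its minimal vectors and are extreme. The cases left open are listed in \refp{open}. Isometry groups of the eigenlattices of defect 1 were found in \cite{ibw}. Our use of frames follows Conway's treatment of the Leech lattice \cite[Ch.~10]{cs}.

\subsection{Conventions and List of Notations}

Maps act on the right. A {\it $u$-flat} is an affine subspace of dimension $u$. We identify a function $h$ on $\Omega$ with the vector $\sum h(a)v_a$. The results which we quote are stated in the appendix.

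\begin{center}
\begin{tabular}{|c|l|}
\hline
Notation & Summary\\ \hline\hline
$\Omega$, $v_a$, $v_A$ & $\FF_2^d$; orthogonal vectors of norm $2^\delta$; $\sum_{a\in A}v_a$\\ \hline
$\vep_S$ & the sign change on $S\subseteq\Omega$\\ \hline
$L[p]$, $G$ & twists of $L$ \refp{bw}; the isometry group of $L$\\ \hline
$s$, $r$ & $d-2k$ and $2^{d-1}-2^{d-k-1}$\\ \hline
$q,t,\xi,Z,P,M,\Lambda$ & see \refp{setup}\\ \hline
$\mu(X)$, $X^*$ & minimum norm and dual of the lattice $X$\\ \hline
$\Theta_X(\sigma)$ & $\sum_{x\in X}e^{-\pi\sigma(x,x)}$\\ \hline
$y_+$ & $\max(y,0)$\\ \hline
\end{tabular}
\end{center}

\section{Involutions on Barnes-Wall lattices}

\begin{nota}\label{setup}
Let $k\ge1$ and $s=d-2k\ge1$. Name the coordinates on $\Omega$ as $x_1,y_1,\dots,x_k,y_k,z_1,\dots,z_s$, and regard them as integer functions with values $0,1$. Let $q=\sum x_iy_i \bmod 2$, with polar form $\langle\ ,\ \rangle$. The radical of this form is the {\it core}, of dimension $s$. Let $c$ be the core vector whose only nonzero coordinate is $z_1$.

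Let $t$ be multiplication by $(-1)^q$. Let $f$ be multiplication by $(-1)^{z_1}$ followed by translation by $c$. Then $f^2=-1$, $f$ commutes with $t$, and $\xi:=f-1$ doubles norms. This is the pair $(t,f)$ of \cite[3.3]{mc}, up to conjugacy. (If $d=2k$, the core is zero and no lower fourvolution commutes with $t$. So $d>2k$ is the full range.)

Fix $\vep=\pm1$. The $\vep$-eigenspace $V^\vep$ of $t$ on $\QQ\otimes L$ consists of the functions supported on $Z:=\{a\mid(-1)^{q(a)}=\vep\}$, and $n=|Z|$. Let $P$ be the projection to $V^\vep$. Put
$$M:=L\cap V^\vep,\qquad \Lambda:=MC_1(d,k,\vep)=M+L[1]P .$$
\end{nota}

\begin{de}\label{basis}
Let $\B$ be the set of products $b=b_1\cdots b_k\prod_{l\in K}z_l$, where $K\subseteq\{1,\dots,s\}$ and $b_i\in\{1,\,1-x_i,\,1-y_i,\,x_iy_i\}$. Put
$$b^{(p)}:=2^{-\lfloor(d-\deg b-p)/2\rfloor}\,b,\qquad I(b):=\{i\mid b_i\in\{1,x_iy_i\}\}.$$
The change from monomials to $\B$ is triangular for the degree. So the $b^{(p)}$ form a basis of $L[p]$, by \refp{bw}.

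Let $\B_0$ be the set of $b$ with $I(b)=\emptyset$. Let $\B_1$ be the set of $b$ such that $I(b)\neq\emptyset$ and $b_i=1$ for $i=\min I(b)$. Their degree enumerators are
\begin{equation}\label{enum}
(2\zeta)^k(1+\zeta)^s\qquad\text{and}\qquad\frac{(1+\zeta)^{2k}-(2\zeta)^k}{1+\zeta^2}\,(1+\zeta)^s,
\end{equation}
respectively. Thus $|\B_0|=2^{d-k}$ and $|\B_1|=r$. Put $\B^-:=\B_1$ and $\B^+:=\B_0\cup\B_1$, so that $|\B^\vep|=n$. A bar denotes the image under $P$.
\end{de}

\begin{lem}\label{perm}
(i) The $b^{(p)}$ for $b\in\B_0$, which are fixed by $t$, and the pairs $b^{(p)},b^{(p)}t$ for $b\in\B_1$ together form a basis of $L[p]$.

(ii) The $\bar b$, for $b\in\B^\vep$, form a basis of the group $\ZZ^Z$ of integer functions on $Z$.
\end{lem}
\begin{proof}
Write $t=t_1\cdots t_k$, where $t_i$ is multiplication by $1-2x_iy_i$. Then $t_i$ fixes $b$ if $i\notin I(b)$ and negates $b$ if $b_i=x_iy_i$. If $b_i=1$, then $b^{(p)}(1-t_i)=(bx_iy_i)^{(p)}$.

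Fix $I\ne\emptyset$, and put $i=\min I$ and $t'=tt_i$. Let $X$ be the span of the $b^{(p)}$ with $b\in\B_1$ and $I(b)=I$. It is $t'$-invariant. So the span of all $b^{(p)}$ with $I(b)=I$ is $X\oplus X(1-t_i)=X\oplus Xt_i=X\oplus Xt$. This proves (i).

On $V^\vep$ we have $t_i=\vep t'$. Hence, for $b\in\B_1$ with $I(b)=I$, the function $bx_iy_i$ agrees on $Z$ with $\half(b-\vep bt')$. This is an integer combination of members of $\B_1$. The members of $\B_0$ vanish on $Z$ when $\vep=-1$. So the $n$ functions in (ii) span $\ZZ^Z$.
\end{proof}

\begin{coro}\label{bases}
As $b$ runs over $\B^\vep$, the $\bar b^{(p)}$ form a basis of $L[p]P$. The vectors $\bar b^{(p+2)}=2\bar b^{(p)}$ $(b\in\B_1)$ and $\bar b^{(p)}$ $(b\in\B_0)$ form a basis of $L[p]\cap V^\vep$. If $d$ is odd, then $M^*=LP$ and $M^*/M$ is elementary abelian of order $2^r$. \qed
\end{coro}

\begin{lem}\label{norms}
If $s\ge2$, all norms in $LP$ are integers. If $s=1$, let $w:=\half(v_a+v_{a+c})$ for some $a\in Z$. Then $(x,x)\equiv(x,w)\pmod\ZZ$ for all $x\in LP$, and some of these norms are not integers.
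\end{lem}
\begin{proof}
For $y\in L$ we have $2(yP,yP)=(y,y)+\vep(y,yt)\equiv(y,yt)\pmod 2$. The last expression is additive in $y$ modulo 2. For $b\in\B$, the sum $\sum_ab(a)(-1)^{q(a)}$ factors over the groups of variables, and we get
$$(b^{(0)},b^{(0)}t)=\pm2^{\,\delta-k+\#\{i\,\mid\, b_i\ne1\}+\eta},$$
where $\eta\in\{0,1\}$ is the parity of $d-\deg b$. This number is odd exactly when $s=1$ and $b=z_1$. When $s=1$, the integer $2(b^{(0)},w)=2^{\lfloor\deg b/2\rfloor}(b(a)+b(a+c))$ is also odd exactly when $b=z_1$.
\end{proof}

\section{First cousins}

\subsection{Integrality properties}

For odd $d$, the duality and parity below are due to Griess \cite[3.5]{mc}.

\begin{prop}\label{dual}
We have $\Lambda=LP\cap L[-1]$. If $d$ is odd, then $\Lambda^*=\Lambda$, and if $d$ is even, then $\Lambda^*=\Lambda\xi^{-1}$. The lattice $\Lambda$ is even if and only if $s\ge2$. As $b$ runs over $\B^\vep$, a basis of $2^\delta\Lambda^*$ is given by
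\begin{equation}\label{dualbasis}
2^{\lceil\deg b/2\rceil}\,\bar b\quad(b\in\B_1),\qquad 2^{\lfloor\deg b/2\rfloor}\,\bar b\quad(b\in\B_0).
\end{equation}
\end{prop}
\begin{proof}
By \refp{bases}, both $M+L[1]P$ and $LP\cap L[-1]$ have the basis $\bar b^{(1)}$ $(b\in\B_1)$, $\bar b^{(0)}$ $(b\in\B_0)$. Dualizing the first description gives $\Lambda^*=L^*P\cap L^*\xi^{-1}$. By the second description, this is $\Lambda$ or $\Lambda\xi^{-1}$ according as $L^*=L$ or $L^*=L\xi^{-1}$. In the same way, $\Lambda\xi^{-1}$ has the basis $\bar b^{(0)}$ $(b\in\B_1)$, $\bar b^{(-1)}$ $(b\in\B_0)$, and \eqref{dualbasis} follows. Finally, $\Lambda=M+(LP)\xi$ is integral and $M$ is even, so \refp{norms} decides the parity.
\end{proof}

\subsection{Minimum norm and minimal vectors}

For a flat $A$, let $\rho(A)$ be the dimension of its image in $\Omega/\text{core}\cong\FF_2^{2k}$.

\begin{lem}\label{flats}
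Suppose that $q$ is constant on the flat $A=a+A_0$. Then $A_0$ is totally isotropic, $\rho(A)\le k$, and $q$ is constant on $A+u$ exactly when $u\in A_0^\perp$.

In $\FF_2^{2k}$, a totally isotropic subspace of dimension $\rho$ has $2^{k-\rho-1}(2^{k-\rho}+\vep)$ cosets inside the image of $Z$. So the number of $\rho$-flats in that image is
$$F_\rho:=2^{k-\rho-1}(2^{k-\rho}+\vep)\prod_{i=0}^{\rho-1}\frac{4^{k-i}-1}{2^{i+1}-1}.$$
\end{lem}
\begin{proof}
The first assertions follow from $q(a+u)=q(a)+q(u)+\langle a,u\rangle$. On each coset of a totally isotropic $\rho$-space in $\FF_2^{2k}$, the function $q$ is affine. It is constant on $4^{k-\rho}$ cosets and balanced on the others. Since $\sum(-1)^q=2^k$, the constant value 0 occurs $2^{k-\rho}$ more times than the constant value 1. The product in $F_\rho$ counts the totally isotropic $\rho$-spaces.
\end{proof}

\begin{thm}\label{minvec}
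For all $d>2k\ge2$ and both signs, $\mu(\Lambda)=2^{\delta-1}$. The minimal vectors are exactly the vectors $2^{-j}v_A\vep_S$, where $j\ge1$, $S\in RM(2,d)$, and $A\subseteq Z$ is a $(2j-1)$-flat with $\rho(A)<k$.
\end{thm}
\begin{proof}
We have $\Lambda\le L[-1]\cap V^\vep$, and the 1-flats $\{a,a+c\}$ have $\rho=0$. By \refp{bw}, it therefore suffices to take $x=2^{-j}v_A\vep_S$, with $A=a+A_0\subseteq Z$ a $(2j-1)$-flat, and to show that $x\in\Lambda$ if and only if $\rho(A)<k$.

Suppose that $\rho(A)<k$. Choose $u,u'\in A_0^\perp$ with $\langle u,u'\rangle=1$. The $(2j+1)$-flat $A'=A+\mathrm{span}(u,u')$ is a union of four translates of $A$. The function $q$ is constant on each, and the four values have sum 1. So $A'\cap Z$ is either $A$, or the disjoint union of $A$ and a $2j$-flat $A''$. Now $y=2^{-j}v_{A'}\vep_S$ lies in $L[1]$. Either $x=yP$, or $x=yP-2^{-j}v_{A''}\vep_S$ with the last vector in $M$. Thus $x\in\Lambda$.

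Suppose that $\rho(A)=k$. The form $u\mapsto q(a+u)+q(a)$ is nondegenerate on $\FF_2^{2k}$ and vanishes on the $k$-dimensional image of $A_0$. So it vanishes on some complement of that image. The preimage of this complement in $\Omega$ contains a complement $A_1$ to $A_0$. The flat $A'=a+A_1$ lies in $Z$, has dimension $d-2j+1$, and meets $A$ only in $a$. By \refp{bw}, the vector $y=2^{j-\delta-1}v_{A'}$ lies in $L^*\cap V^\vep$, for either parity of $d$. Since $(x,y)=\pm\half$, we get $x\notin LP$, and so $x\notin\Lambda$.
\end{proof}

\begin{coro}\label{kiss}
The number of minimal vectors of $\Lambda$ is
$$\prod_{i=1}^s(2^i+2)\cdot\sum_{\rho=0}^{k-1}2^{\rho s+\binom{\rho+1}2}F_\rho .$$
\end{coro}
\begin{proof}
A given $\rho$-flat of $\FF_2^{2k}$ is the image of $\binom su_2\,2^{(\rho+1)(s-u)}$ flats of dimension $\rho+u$, where $\binom su_2$ is the Gaussian coefficient. Each carries $2^{1+\binom{\rho+u+1}2}$ sign patterns. The product of these two numbers is $2^{(\rho+1)s+1+\binom{\rho+1}2}\binom su_2\,2^{\binom u2}$. We sum over the $u$ with $\rho+u$ odd. Evaluating $\sum_u\binom su_2\,2^{\binom u2}\zeta^u=\prod_{i=0}^{s-1}(1+2^i\zeta)$ at $\zeta=\pm1$ shows that either parity of $u$ contributes $\prod_{i=1}^{s-1}(2^i+1)=2^{-s-1}\prod_{i=1}^s(2^i+2)$ to the last sum.
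\end{proof}

\begin{coro}\label{extreme}
If $k\ge2$, then $\Lambda$ is perfect and eutactic, hence extreme, and it is orthogonally indecomposable. The same holds for $M$ whenever $n\ge3$.
\end{coro}
\begin{proof}
Let $k\ge2$. By \refp{minvec}, all the vectors $\half(\pm v_a\pm v_{a'})$, for $a\ne a'$ in $Z$, are minimal in $\Lambda$. They form a scaled root system of type $D_n$, which is perfect and irreducible. The set of minimal vectors is invariant under the sign changes on hyperplanes. It is also invariant under the affine stabilizer of $Z$, which is transitive on $Z$ by \refp{dickson}. Hence $\sum x\otimes x$, taken over the minimal vectors, is scalar, and $\Lambda$ is eutactic. Voronoi's criterion \cite{mar} gives extremeness. For $M$, use the minimal vectors $\half(\pm v_a\pm v_{a'})\xi$.
\end{proof}

\begin{rem}
For $k\ge2$, this corrects \cite[6.2]{mc}, where only the pairs $a,a'$ with $a+a'$ in the core are listed. For $d=5$ and $k=2$, the cousins are $D_{12}^+$ and $D_{20}^+$, and \refp{kiss} gives their root numbers 264 and 760.
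\end{rem}

\section{Isometry groups}

\begin{lem}\label{frame}
Let $d\ge4$ and $n\ge9$. Suppose that $e_1,\dots,e_n$ are orthogonal vectors of norm $2^\delta$ and that all $\half(e_i\pm e_l)$, $i\ne l$, lie in $L[-1]$. Then $e_1,\dots,e_n$ lie in one lower frame.
\end{lem}
\begin{proof}
The vectors $y^\pm=\half(e_1\pm e_2)\xi$ are orthogonal minimal vectors of $L$. There are at least $2(n-2)\ge14$ minimal vectors of $L$ having inner product $2^{\delta-1}$ with both, namely the $\half(e_1\pm e_l)\xi$ for $l\ge3$. We claim that these two properties force $y^++y^-\in L[1]$.

By \refp{brw} we may assume that $y^+=v_0$. Then $y^-=2^{-j}v_A\vep_S$ for a $2j$-flat $A$ with $0\notin A$. Each of the 14 vectors has the form $\half(v_0\pm v_a\pm v_{a'}\pm v_{a+a'})$, and its support meets $A$ in at most two points. Hence $j\le1$. If $j=1$, two of $a,a',a+a'$ lie in $A$ and have prescribed signs, which leaves only $\binom42\cdot2=12$ possibilities. So $y^-=\pm v_a$ for some $a$, and the claim follows.

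Therefore $e_1\xi\in L[1]$, that is, $e_1\in L$. So all $e_i$ are minimal vectors of $L$, and they are congruent modulo $2L[-1]=L[1]$.

It remains to see that the minimal vectors congruent to $v_0$ modulo $L[1]$ are just the $\pm v_a$. All of the $\pm v_a$ are congruent to $v_0$. Any other minimal vector differs from one of them by a nonzero vector of norm less than $2^{\delta+1}=\mu(L[1])$.
\end{proof}

\begin{thm}\label{group}
If $k\ge4$, restriction to $V^\vep$ gives $O(\Lambda)\cong C_G(t)/\langle\vep t\rangle$.
\end{thm}
\begin{proof}
The group $C=C_G(t)$ preserves $\Lambda$. Take $\phi\in O(\Lambda)$. We modify $\phi$ by elements of $C$ until it is trivial.

{\it Reduction to a monomial map.} By \refp{minvec} and \refp{frame}, the vectors $v_a\phi$, $a\in Z$, lie in a lower frame $\F_0h$, with $h\in G$. They span $V^\vep$, so $t$ is diagonal in this frame. By \refp{brw}, $hth^{-1}$ is multiplication by $(-1)^{q'}$ for a quadratic function $q'$, which has the same weight as $q$. By \refp{dickson}, we may alter $h$ by an affine permutation so that $h\in C$. Replacing $\phi$ by $\phi h^{-1}$, we may assume that $\phi$ is monomial. Let $\psi$ be the permutation of $Z$ which it induces.

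{\it The permutation is affine.} Since $k\ge4$, the supports of size 8 of minimal vectors are precisely the 3-flats in $Z$. So $\psi$ permutes these. By \refp{flats}, a 2-flat in $Z$ has at least 6 translates in $Z$, so it is the intersection of two 3-flats in $Z$. Hence $\psi$ permutes the 2-flats in $Z$.

Given $u,u'\in\Omega$, the conditions $q(a+u)=q(a)=q(a+u')$ on $a$ define a nonempty flat of codimension at most 2. By \refp{flats}, $q$ is not constant on it. Thus there is an $a$ with $a,a+u,a+u'\in Z$.

Define $\lambda(u):=a\psi+(a+u)\psi$, for any $a$ with $a,a+u\in Z$. This is well defined because $\psi$ preserves 2-flats. It is additive by the previous paragraph, and injective because $\psi$ is. So $\psi$ extends to an affine permutation of $\Omega$ which stabilizes $Z$, and this permutation lies in $C$. We may now assume that $\phi=\vep_S$ with $S\subseteq Z$.

{\it The sign change is quadratic.} The lattice $2^\delta\Lambda^*$ contains $v_Z$ and is $\phi$-invariant, so it contains $2v_S$. Expand $v_S$ in the basis of \refp{perm}(ii). The members of $\B_0$ have degree at least $k\ge4$. So \eqref{dualbasis} shows that the coefficient of $\bar b$ is even unless $\deg b\le2$. Therefore $S=S'\cap Z$ with $S'\in RM(2,d)$, and $\phi$ is induced by $\vep_{S'}\in C$.

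{\it The kernel.} An element of $C$ which is trivial on $V^\vep$ fixes some $v_a$, so it stabilizes $\F_0$. Its affine permutation fixes $Z$ pointwise and hence is trivial. So it is $\vep_S$, with $S\in RM(2,d)$ disjoint from $Z$. Every member of $\B$ of degree at most 2, other than $x_1y_1$, lies in $\B_1$. By \refp{perm}(ii), restriction of $RM(2,d)$ to $Z$ has kernel of order at most 2. Thus $\vep_S$ is $1$ or $\vep t$.
\end{proof}

\section{More distant cousins}

In this section $d$ is odd.

\begin{de}
For $j\ge0$, a {\it cousin at distance $j$} is a unimodular lattice $N$ with $M\xi^j\le N\le V^\vep$. The first cousin is a cousin at distance 0. Put $\mu_j=2^{\delta+j}$ if $s\ge3$, and $\mu_j=2^{\delta+j-1}$ if $s=1$.
\end{de}

\begin{thm}\label{main}
(i) Every cousin at distance $j$ has minimum norm at most $\mu_j$. In particular, if $d=2k+1$, no unimodular overlattice of $M$ has a larger minimum norm than $\Lambda$.

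(ii) There is an even cousin $N$ at distance $j$ with $\mu(N)=\mu_j$ in each of these cases:

\quad(a) $k\ge2$, $d\ge11$ and $\mu_j\le2^{d-6}$;

\quad(b) $d$ exceeds an absolute constant and $\mu_j\le n/18$.

(iii) If, in (ii), $d\ge13$ and $s\ge3$, then $N$ may be chosen to have the same minimal vectors as $M\xi^j$. It is then extreme.
\end{thm}

Since $2^{-j/2}\xi^j$ is an isometry of the real span of $M$, we may replace $M\xi^j$ by $2^{j/2}M$ in the proof.

\begin{proof}[Proof of (i)]
For $s\ge3$, use $\mu(M)=2^\delta$. Let $s=1$ and let $N\ge2^{j/2}M$ be unimodular. Each $x\in N$ has the form $2^{-j/2}y$ with $y\in M^*$, and $(y,y)=2^j(x,x)$ is an integer. By \refp{norms}, $(x,2^{j/2}w)=(y,w)$ is an integer. So $2^{j/2}w\in N^*=N$, and this vector has norm $\mu_j$.
\end{proof}

\subsection{Random overlattices}

\begin{lem}\label{random}
Let $\Gamma$ be an even lattice of rank $n\in8\ZZ$ such that $2\Gamma^*\le\Gamma\ne\Gamma^*$ and all norms in $\Gamma^*$ are integers. Fix $R>0$. Let $\gamma_l$ and $\gamma_l^*$ count the vectors of norm at most $4^lR$ in $\Gamma$ and in $\Gamma^*$. Put $\omega=2^{1-n/2}$ and $\omega_0=2|\Gamma^*:\Gamma|^{-1/2}$. Suppose that
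$$\Sigma:=\sum_{l=0}^j\binom jl\omega^l\omega_0\gamma_l^*+\sum_{l=1}^j\binom jl\omega^l\gamma_l<1 .$$
Then there is an even unimodular lattice $N\ge2^{j/2}\Gamma$ whose vectors of norm at most $2^jR$ all lie in $2^{j/2}\Gamma$.
\end{lem}
\begin{proof}
The norm modulo 2 is a nondegenerate quadratic form on $\Gamma^*/\Gamma$. It has plus type by \refp{dickson}; call its dimension $2h$. Its maximal totally singular subspaces correspond to the even unimodular overlattices of $\Gamma$. Choose one such overlattice $N_0$ uniformly at random. There are $(2^h-1)(2^{h-1}+1)$ nonzero singular vectors, and they form one orbit of the orthogonal group. So a given vector of $\Gamma^*\setminus\Gamma$ lies in $N_0$ with probability at most $1/(2^{h-1}+1)\le\omega_0$.

Given $N_i$, choose $N_{i+1}$ in the same way among the even unimodular overlattices of $\sqrt2N_i$. The corresponding probability is at most $\omega$. Let $c_{i,l}$ count the vectors of $N_i$ of norm at most $2^i4^lR$. Since $\sqrt2N_i\le N_{i+1}\le N_i/\sqrt2$, we have
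$$\EE c_{0,l}\le\gamma_l+\omega_0\gamma_l^*,\qquad \EE c_{i+1,l}\le\EE c_{i,l}+\omega\,\EE c_{i,l+1}.$$
Hence $\EE c_{j,0}\le\gamma_0+\Sigma<\gamma_0+1$. For some choice, $N_j$ has no vectors of norm at most $2^jR$ beyond the $\gamma_0$ which lie in $2^{j/2}\Gamma$.
\end{proof}

\begin{nota}\label{gamma}
From now on $d\ge11$, so 8 divides $n$. If $s\ge3$, put $\Gamma=M$. If $s=1$, put $\Gamma=M+\ZZ w$; this is an even sublattice of $\Lambda$ in which $M$ has index 2. By \refp{bases} and \refp{norms}, $\Gamma$ satisfies the hypotheses of \refp{random}. In both cases $\mu(\Gamma)=\mu_0$ and $\omega_0\le2^{2-r/2}$. By \refp{gauss},
\begin{equation}\label{compare}
\Theta_{\Gamma^*}(\sigma)\le\Theta_{M^*}(\sigma),\qquad
\Theta_\Gamma(\sigma)\le2\Theta_M(\sigma)=2^{1-r/2}\sigma^{-n/2}\Theta_{M^*}(1/\sigma).
\end{equation}
\end{nota}

\subsection{Estimates for theta functions}

For odd $m$, let $U_m$ be the unimodular Barnes-Wall lattice of rank $2^m$. Thus $U_1=\ZZ^2$ and $U_3=E_8$.

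\begin{lem}\label{product}
Let $m\le s$ be odd and put $g=(d-m)/2$. Let $\B'$ consist of the $n/2^m$ members of $\B^\vep$ which do not involve the last $m$ variables $z_l$. Then
$$\Theta_{M^*}(\sigma)\le\prod_{b\in\B'}\Theta_{U_m}(2^{\deg b-g}\sigma).$$
\end{lem}
\begin{proof}
Write $Z=Z'\times\FF_2^m$. List $\B'$ as $h_1,h_2,\dots$ in order of increasing degree. By \refp{bases}, $M^*=\bigoplus_i\bar h_i\otimes W_i$, where $W_i$ is the twist $U_m[\deg h_i-2g]$, viewed as a group of functions on $\FF_2^m$. Thus $W_1\ge W_2\ge\cdots$. The basis vectors $v_a$ have $2^g$ times the norm that they have for $U_m$. So a copy of $W_i$ on one fibre of $Z\to Z'$ is isometric to $U_m$ with norms multiplied by $2^{\deg h_i-g}$.

By \refp{perm}(ii), the $\bar h_i$ form a basis of $\ZZ^{Z'}$. We can therefore list $Z'$ as $a_1,a_2,\dots$ so that all leading principal minors of $(h_i(a_l))$ are odd. Suppose that $x=\sum\bar h_i\otimes u_i\in M^*$ vanishes on the fibres over $a_1,\dots,a_{l-1}$. Modulo $W_l$, this is a homogeneous linear system for $u_1,\dots,u_{l-1}$ with odd determinant. Since $W_1/W_l$ is a 2-group, all $u_i$ lie in $W_l$. So the restriction of $x$ to the fibre over $a_l$ lies in $W_l$. Now apply the last inequality of \refp{gauss}, one fibre at a time.
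\end{proof}

\begin{lem}\label{blocks}
For $m=1,3,5,7$ we have $\ln\Theta_{U_m}(\sigma)\le2^{m-1}(-\ln\sigma)_++\beta_m$, where
$$\beta_1=0.174,\qquad\beta_3=0.384,\qquad\beta_5=1.02,\qquad\beta_7=1.9.$$
\end{lem}
\begin{proof}
We have $\Theta_{U_m}(\sigma)=\sigma^{-2^{m-1}}\Theta_{U_m}(1/\sigma)$, and $\Theta_{U_m}$ is decreasing. So it is enough to bound $\theta=\Theta_{U_m}(1)$. Differentiating the functional equation at $\sigma=1$ gives
$$\sum_{x\in U_m}(x,x)e^{-\pi(x,x)}=\frac{2^m}{4\pi}\,\theta .$$
For $m\le5$, the left side is at least $\mu(U_m)(\theta-1)$, and the stated values follow. The lattice $U_7$ has $1260230400$ vectors of norm 8, which contribute $\alpha<0.016$ to $\theta$. Its other nonzero vectors have norm at least 12, by \refp{gap}. So $32\theta/\pi\ge8\alpha+12(\theta-1-\alpha)$, whence $\theta<6.66<e^{1.9}$.
\end{proof}

\subsection{Existence of optimal cousins}

We show that $\Sigma<1$ in \refp{random}, for $R=\mu_0$. This proves \refp{main}(ii), and with \refp{extreme} it proves \refp{main}(iii). In three cases with $d=11$ we take $R=\mu_0-2$ instead, which suffices for (ii) because $N$ is even. We use throughout that a lattice $X$ has at most $e^{\pi\sigma y}\Theta_X(\sigma)$ vectors of norm at most $y$.

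\begin{proof}[Proof in case (a)]
Define $J$ by $\mu_J=2^{d-6}$, so that $j\le J$. Put $\sigma_l=2^{J+1-2l}$ and
$$Q=\max_{0\le l\le J}2^{-ln/2}\,\Theta_{M^*}(\sigma_l).$$
Note that $\sigma_l4^l\mu_0=2^{d-5}$ and $1/\sigma_l=\sigma_{J+1-l}$. Put $D=e^{\pi2^{d-5}}2^{-r/2}Q$. By \eqref{compare},
$$\omega^l\omega_0\gamma^*_l\le2^{l+2}D\quad(0\le l\le J),\qquad \omega^l\gamma_l\le2^{l+1}D\quad(1\le l\le J).$$
Hence $\Sigma\le6\cdot3^JD$.

Apply \refp{product} with $m=\min(s,7)$. For $b\in\B'$, put $Y_b=g-1-\deg b$ if $b\in\B_1$, and $Y_b=g-\deg b$ if $b\in\B_0$. The degree enumerators for $\B'$ are given by \eqref{enum}, with $s-m$ in place of $s$. They show that the multiset of the $Y_b$ is symmetric about 0. By \refp{blocks},
$$\ln\bigl(2^{-ln/2}\Theta_{M^*}(\sigma_l)\bigr)\le2^{m-1}\ln2\sum_{b\in\B'}\bigl((Y_b-J+2l)_+-l\bigr)+\frac{n\beta_m}{2^m}.$$
The sum is convex in $l$. At $l=0$ it equals $T:=\sum(Y_b-J)_+$, and by symmetry it has the same value at $l=J$. So it is at most $T$ for $0\le l\le J$. Dividing by $2^{d-1}=4^\delta$, we see that $\Sigma<1$ provided that
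\begin{equation}\label{test}
\frac{\ln(6\cdot3^J)}{4^\delta}+\frac\pi{16}+\frac{T\ln2}{4^g}+\frac{(1+2^{-k})\beta_m}{2^m}<\frac{(1-2^{-k})\ln2}2 .
\end{equation}
Since $\delta\ge5$ and $J\le\delta-4$, the first two terms add up to less than $0.1992$.

The table gives upper bounds for the third and fourth terms, and a lower bound for the right side. The members of $\B_0$ contribute nothing to $T$, since they have $Y_b\le g-k\le J$. For the last three rows, the enumerator of $\B'\cap\B_1$ begins $1+2k\zeta+(2k^2-k-1)\zeta^2$.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
s&\text{range}&J&T&\text{third}&\text{fourth}&\text{right}\\ \hline
\ge7&g\ge3,\ k\ge2&g-2&1&.0109&.0186&.2599\\
5&g=k\ge4&g-3&2k+2&.0271&.0339&.3249\\
3&g=k\ge5&g-4&2k^2+3k+2&.0454&.0495&.3357\\
1&g=k\ge5&g-4&2k^2+3k+2&.0454&.0898&.3357\\ \hline
\end{array}$$
In every row \eqref{test} holds. This covers all cases except $d=11$ with $k=2,3,4$.

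In these three cases $j=0$, $\Gamma=M$ and $\mu_0=32$. With $R=30$, it suffices to find $\sigma$ such that
$$30\pi\sigma+\ln\Theta_{M^*}(\sigma)<(r/2-1)\ln2 .$$
Apply \refp{product} with $m=s$ and $g=k$. The factors for $\vep=-1$ occur among those for $\vep=+1$, so we list only the latter. The last three columns give two upper bounds and a lower bound.
$$\begin{array}{|c|c|c|c|c|c|}\hline
k&\text{counts of degrees }0,1,\dots&\sigma&30\pi\sigma&\ln\Theta_{M^*}(\sigma)&(r/2-1)\ln2\\ \hline
2&1,4,5&2&188.5&63.4&265.4\\
3&1,6,14,14,1&2&188.5&103.1&309.8\\
4&1,8,27,48,43,8,1&2.2&207.4&124.3&332.0\\ \hline
\end{array}$$
For $k=2$, the bound on $\ln\Theta_{M^*}$ is $64\ln2+10\beta_7$. For $k=3$, it is $128\ln2+14\beta_5+22\ln\Theta_{U_5}(2)$, and $\Theta_{U_5}(2)-1\le e^{-4\pi}(e^{\beta_5}-1)<10^{-5}$. For $k=4$, we use the series
$$\Theta_{E_8}(\sigma)=1+240\sum_{i\ge1}\frac{i^3}{e^{2\pi\sigma i}-1}$$
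and its functional equation. At the arguments $0.1375$, $0.275$, $0.55$, $1.1$, the values of $\ln\Theta_{E_8}$ are at most $7.937$, $5.164$, $2.394$, $0.2162$. At the arguments $\ge2.2$, they are at most $0.0003$. The required inequality holds in all three rows.
\end{proof}

\begin{proof}[Proof in case (b)]
Let $J$ be the largest integer with $\mu_J\le n/18$, so that $J=\delta+O(1)$. All estimates below are uniform in $k$ and $\vep$.

Apply \refp{product} with $m=1$ and $g=\delta$. The set $\B'$ makes up at least a quarter of the $4^\delta$ members of $\B$ which do not involve $z_s$. The degrees of these members have the binomial distribution with mean $\delta$. Hence the sum of $1+|\deg b-\delta|$ over $\B'$ is $O(n\sqrt d)$, and the terms with $|\deg b-\delta|>d/20$ contribute $o(n)$. Since $\Theta_{U_1}(\sigma)\to1$ as $\sigma\to\infty$, \refp{blocks} gives
\begin{align}
\ln\Theta_{M^*}(\sigma)&\le\tfrac n2(-\ln\sigma)_++O(n\sqrt d)&&\text{for all }\sigma>0,\label{all}\\
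\ln\Theta_{M^*}(\sigma)&=o(n)&&\text{for }\sigma\ge2^{d/10}.\label{large}
\end{align}
The binomial coefficients in $\Sigma$ add up to $e^{o(n)}$. So it is enough to show that $\omega^l\omega_0\gamma_l^*$ (for $0\le l\le J$) and $\omega^l\gamma_l$ (for $1\le l\le J$) are exponentially small in $n$. For a constant $\lambda>0$, take $\sigma=\lambda n/(4^l\mu_0)=2^{J-2l+O(1)}$. Then $\gamma_l\le\gamma_l^*\le e^{\pi\lambda n}\Theta_{M^*}(\sigma)$.

For $l\le J/3$, take $\lambda=1/100$ and use \eqref{large}. As $r\ge n/3$, both $\omega$ and $\omega_0$ are at most $4\cdot2^{-n/6}$. This suffices because $\pi/100<(\ln2)/6$.

For $J/3\le l\le2J/3$, take $\lambda=1$. By \eqref{all},
$$\log_2(\omega^l\gamma_l^*)\le\tfrac n2\bigl((2l-J)_+-l\bigr)+O(n\sqrt d)\le-\tfrac16Jn+O(n\sqrt d).$$

For $l\ge2J/3$, take $\lambda=1/(2\pi)$. Now \eqref{large} applies to $1/\sigma$. Poisson summation and \eqref{compare} show that both $\omega_0\Theta_{M^*}(\sigma)$ and $\Theta_\Gamma(\sigma)$ are at most $\sigma^{-n/2}e^{o(n)}$. So both quantities to be estimated are at most
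$$(2\pi e\,\mu_l/n)^{n/2}e^{o(n)}\le(2\pi e/18)^{n/2}e^{o(n)},$$
and $2\pi e<18$.
\end{proof}

\begin{rem}\label{open}
At distance 0, Theorem \ref{main} gives the optimum for all but finitely many triples $(d,k,\vep)$. The remaining ones have $s\ge3$, and either $d\le9$, or $k=1$ with $d$ below the constant in (b). Some exceptions do occur, such as rank 8 for $(5,1,-)$.

A unimodular lattice of rank $n\ne23$ has minimum norm at most $2\lfloor n/24\rfloor+2$ \cite{rs}. So for $k\ge2$ and $d\ge11$, no cousin attains $\mu_j\ge2^{d-4}$. Attainment in (i) is therefore decided by (a) for every $j$ except the one with $\mu_j=2^{d-5}$.

The ratio $n/\mu_j$ is a power of 2 times $1+\vep2^{-k}$. Hence $\mu_j>n/18$ implies $\mu_j\ge n/17>n/2\pi e$. Any infinite extension of (b) would thus improve the Minkowski-Hlawka bound by an exponential factor.

We have also not determined $O(\Lambda)$ for $k\le3$.
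\end{rem}

\section{Appendix: Some background}

\begin{fact}\label{bw}
(\cite{bw,be,bwy,nrs}; see also \cite[10.1]{mc}.) For $p\in\ZZ$, the lattice $L[p]$ has a basis consisting of the functions $2^{-\lfloor(d-\deg h-p)/2\rfloor}h$, where $h$ runs over the squarefree monomials in the coordinates. We have $L=L[0]$, $L[p]\xi=L[p+1]$ and $L[p+2]=2L[p]$. The lattice $L$ is even for $d\ge2$. Its dual is $L$ for odd $d$, and $L[-1]$ for even $d$.

The minimal vectors of $L[p]$ are the $2^{(p-u)/2}v_A\vep_S$, where $A$ is a $u$-flat with $u\equiv p\pmod2$, and $S$ lies in the Reed-Muller code $RM(2,d)$. They have norm $2^{\delta+p}$, and there are $\prod_{i=1}^d(2^i+2)$ of them.
\end{fact}

\begin{fact}\label{brw}
(\cite{be,bwy}.) Let $d\ge4$. The group $G=O(L)$ preserves every $L[p]$ and is transitive on the minimal vectors of $L$. The {\it lower frames} are the images under $G$ of $\F_0=\{\pm v_a\mid a\in\Omega\}$. The stabilizer of $\F_0$ is the semidirect product of $\{\vep_S\mid S\in RM(2,d)\}$ and the group of affine permutations of $\Omega$.
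\end{fact}

\begin{fact}\label{gap}
No vector of $L$ has norm strictly between $\mu(L)$ and $\frac32\mu(L)$. This result of Nebe is sharpened in \cite[Theorem 1.1]{chhy}. We use it only in rank 128.
\end{fact}

\begin{fact}\label{dickson}
By Dickson's theorem \cite[Ch.~15]{ms}, two quadratic functions on $\FF_2^d$ of the same weight, different from $2^{d-1}$, are affinely equivalent. They are linearly equivalent if both vanish at 0.

By Milgram's formula \cite[Appendix 4]{mh}, an even lattice $\Gamma$ of rank $n$ satisfies $\sum_{x\in\Gamma^*/\Gamma}e^{\pi i(x,x)}=|\Gamma^*:\Gamma|^{1/2}e^{2\pi in/8}$.
\end{fact}

\begin{fact}\label{gauss}
For a lattice $X$ of rank $n$, Poisson summation gives
$$\Theta_X(\sigma)=\det(X)^{-1/2}\sigma^{-n/2}\Theta_{X^*}(1/\sigma).$$
It also shows that the Gaussian sum over a translate of $X$ is at most $\Theta_X(\sigma)$. Consequently, if $W$ is a rational subspace and $X'$ is the projection of $X$ to $W^\perp$, then $\Theta_X(\sigma)\le\Theta_{X\cap W}(\sigma)\,\Theta_{X'}(\sigma)$.
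\end{fact}

\end{document}
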